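\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Interface states in band-inverted junctions with arbitrary grading and nonlinear band offset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Alloying drives the gap of Pb$_{1-x}$Sn$_x$Te and related narrow-gap compounds through zero. A junction between compositions on opposite sides of this transition binds a cone of interface states when the two bulk gaps overlap \cite{VP,PPV,KD}. For an abrupt junction with a band offset, the two-band model gives a strictly linear dispersion. It was found by Korenman and Drew \cite{KD}, and Dom\'{\i}nguez-Adame derived it by a Green function method with point interactions \cite{DA}. Graded junctions have been solved when the gap centre and the gap follow the same spatial profile, and the cone then coincides with the abrupt one \cite{VP,PPV,DA2,Tch}. Bowing of the band edges generally destroys this proportionality. Other extensions deal with an abrupt junction in a uniform field \cite{Diaz}, unequal interband velocities \cite{Kol}, and anisotropic or slightly misaligned cones \cite{Dom}, while recent mathematical work treats general gap profiles without offset \cite{SW,EKS}. In this paper the gap centre is a nonlinear function of the gap, and the monotone grading has any shape and thickness. We obtain optimal bounds on the group velocity and the exact range of the Dirac point. We also prove that the bowing of a monotone gap centre fixes the sign of the curvature of the cone. Finally, we show that the proportional junctions are the {\em only} ones of finite thickness whose cone is linear. No small parameter is used. To our knowledge these four results are new.

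The envelope functions obey the two-band Hamiltonian
\begin{equation}
{\cal H}=v_\perp\alpha_y p_\perp+v_z\alpha_z p_z+\beta m(z)+V(z),
\label{H}
\end{equation}
where $2m(z)$ is the gap, $V(z)$ is its centre, $p_\perp$ is the conserved in-plane momentum and the velocities are constant. We set $\hbar v_z=1$. The matrix $i\beta\alpha_y\alpha_z$ commutes with ${\cal H}$ and splits it into two blocks \cite{IU,Kol}, namely $V+m\sigma_z+k\sigma_x+i\sigma_y\,d/dz$ with $k=\pm v_\perp p_\perp$. A state $(u,w)$ of energy $E$ satisfies
\begin{equation}
u'=ku-aw,\qquad w'=-cu-kw,
\label{sys}
\end{equation}
where $a=m+\epsilon$, $c=m-\epsilon$ and $\epsilon=E-V$.

We specify a junction by its {\em grading} and its {\em alloy curve}. The grading is any nondecreasing function $m(z)$, possibly with jumps, equal to $m_L<0$ for $z<0$ and to $m_R>0$ for $z>W$. The alloy curve is a function ${\cal V}$ on $[m_L,m_R]$ such that $V(z)={\cal V}(m(z))$. We assume only that
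\begin{equation}
-1<\lambda_-\le\frac{{\cal V}(m_2)-{\cal V}(m_1)}{m_2-m_1}\le\lambda_+<1
\qquad (m_1\ne m_2).
\label{slope}
\end{equation}
Thus the band edge $V+m$ rises across the junction, the edge $V-m$ falls, and the bulk gaps overlap. The functions $a$ and $c$ are nondecreasing, with $a_R>a_L$ and $c_R>c_L$.

Bound states decay on the two sides at the rates $K_j=\sqrt{k^2+a_jc_j}>0$, $j=L,R$. Within a block they are nondegenerate, so we take them real and normalized. The bilinears $\rho=u^2+w^2$, $S=2uw$ and $D=w^2-u^2$ satisfy $S^2+D^2=\rho^2$ and
\begin{equation}
\rho'=-2mS-2kD,\qquad S'=-2(aw^2+cu^2),\qquad D'=2\epsilon S-2k\rho .
\label{bil}
\end{equation}
We also use the Pr\"ufer angle \cite{Weid}, defined by $(u,w)=\sqrt\rho\,(\cos\theta,\sin\theta)$, and the band polarization $\eta=D/\rho=-\cos2\theta$. Then
\begin{equation}
\theta'=a\sin^2\theta-c\cos^2\theta-k\sin2\theta=\epsilon+m\eta-k\sin2\theta .
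\label{pr}
\end{equation}
For a bound state, $\theta$ is constant on each side of the layer $[0,W]$.

The known solution is the one with $\theta$ constant everywhere. If $V=V_0+\lambda m$, Eq.~(\ref{pr}) is solved for any grading by
\begin{equation}
\eta=\lambda,\qquad E=V_0+\sqrt{1-\lambda^2}\,k .
\label{lin}
\end{equation}
The first of Eqs.~(\ref{bil}) then gives $K_L+K_R=\sqrt{(m_R-m_L)^2-(V_R-V_L)^2}$, which is the main result, Eq.~(15), of Ref.~\cite{DA}.

To identify the cone in general, call a bound state {\em nodeless} if $0<\theta<\pi/2$ everywhere. There is at most one for each $k$, since two of them could not be orthogonal. Note that $\theta'=-c$ at $\theta=0$. Hence $\theta$ cannot descend to $0$ while $c\le0$, and it cannot pass from nonpositive to positive values while $c\ge0$. Likewise $\theta'=a$ at $\theta=\pi/2$, so $\theta$ cannot rise to $\pi/2$ while $a\le0$ and cannot drop below it while $a\ge0$. Since $a$ and $c$ are nondecreasing, a trajectory that leaves $(0,\pi/2)$ never returns.

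Let $k=0$ and let $E$ lie in the common gap, where $a_L,c_L<0<a_R,c_R$. The decaying bulk solutions have $\tan\theta_j=\sqrt{c_j/a_j}$, with $\theta_L$ increasing and $\theta_R$ decreasing in $E$. Integrate Eq.~(\ref{pr}) from $\theta(0)=\theta_L$. The mismatch $\theta(W)-\theta_R$ is continuous and increasing in $E$. At the top of the common gap there are two possibilities. If $a_L=0$, then $a\ge0$ and $\theta(W)\ge\pi/2>\theta_R$. If $c_R=0$, then $c\le0$ and $\theta(W)>0=\theta_R$. The mismatch is therefore positive there, and in the same way it is negative at the bottom. It vanishes at a single energy $E_D$, the Dirac point. The corresponding state is nodeless by the no-return property.

This simple level continues to an analytic function $E(k)$ until it meets a bulk band \cite{Kato}, and it remains nodeless. Indeed, at a first value of $k$ where this failed, we would have $0\le\theta\le\pi/2$, with $\theta_L$ or $\theta_R$ at an end of that interval. Suppose $\theta_L=0$. Then $c_L=0$, so $c\ge0$ and $\theta\equiv0$. This forces $c\equiv0$, contrary to $c_R>c_L$. The other three cases are excluded in the same manner. We call this branch the interface cone; $k>0$ and $k<0$ give its two sheets.

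Its slope is controlled by the quantity $J=\rho\theta'=\epsilon\rho+mD-kS$, which vanishes outside $[0,W]$. When $J$ is differentiated, the terms containing $\rho'$, $D'$ and $S'$ cancel by Eqs.~(\ref{bil}). What remains is
\begin{equation}
dJ=\rho\,(\eta\,dm-dV).
\label{J}
\end{equation}
This is an identity between Stieltjes measures, and it holds at jumps too because $\rho$ and $\eta$ are continuous. Define $\theta_+\in(0,\pi/2)$ by $-\cos2\theta_+=\lambda_+$, and put $\chi=\max(\theta-\theta_+,0)$. Integration by parts and Eq.~(\ref{slope}) give
\begin{equation}
-\int\rho\,\chi'^2\,dz=\int\chi\,dJ\ge\int\chi\rho\,(\eta-\lambda_+)\,dm\ge0 .
\end{equation}
Hence $\chi$ is constant and the last integral vanishes. Since $\eta>\lambda_+$ wherever $\chi>0$, the constant is zero. The same argument applies to $\lambda_-$, so that
\begin{equation}
\lambda_-\le\eta(z)\le\lambda_+\quad\mbox{for all }z .
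\label{eta}
\end{equation}
Let a dot denote $d/dk$ along the branch. The Hellmann--Feynman theorem gives $\dot E=\int S\,dz=\int\rho\sqrt{1-\eta^2}\,dz$, and we arrive at our first result. {\em For every grading and at every point of the cone, the group velocity $v_\perp\dot E$ obeys}
\begin{equation}
\min_{\lambda_-\le\lambda\le\lambda_+}\sqrt{1-\lambda^2}\;\le\;\dot E(k)\;\le
\max_{\lambda_-\le\lambda\le\lambda_+}\sqrt{1-\lambda^2}.
\label{vel}
\end{equation}
Equality at a single $k$ restricts the continuous function $\eta$ to at most two values. Then $\eta$ is constant, $J=0$, and Eq.~(\ref{J}) leads back to the proportional case.

Next we locate the Dirac point. Suppose that the point $(0,E_D)$ of the $(m,V)$ plane lay outside the convex hull of the alloy curve. Some line through it would have the whole curve strictly on one side. This line has a finite slope $\lambda$, because $m$ takes both signs. Say that $\epsilon+\lambda m$ is bounded below by a positive constant; the other sign is analogous. At $k=0$ the bulk polarizations are $\eta_j=-\epsilon_j/m_j$, whence $\eta_L>\lambda>\eta_R$. But Eq.~(\ref{pr}) gives $\theta'>0$ whenever $\eta$ is close to $\lambda$, so $\eta$ cannot cross that value downwards. This contradiction places $(0,E_D)$ in the hull.

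Neither restriction can be improved. Take any $m_1\in[m_L,0)$ and $m_2\in(0,m_R]$, and let the graded region consist of two layers with these values of $m$, each of thickness $\ell$. Let $V=E_*+\lambda m$ be the chord through the two corresponding points of the alloy curve. For $k=0$ and $E$ near $E_*$, both $a$ and $c$ are negative in the first layer and positive in the second. In each layer Eq.~(\ref{pr}) has one stationary point in $(0,\pi/2)$, given by $\tan\theta_i=\sqrt{c_i/a_i}$. It attracts the whole interval when we integrate towards the middle plane. As $\ell\to\infty$, the mismatch at that plane tends to $\theta_1(E)-\theta_2(E)$, which is strictly increasing and vanishes at $E_*$. Therefore $E_D\to E_*$, and $\eta\to\lambda$ at any fixed distance from the middle. Moreover, $\theta$ stays away from $0$ and $\pi/2$, so $\rho'/\rho=-2m\sin2\theta$ shows that $\rho$ is exponentially localized there, uniformly in $\ell$. It follows that $\dot E(0)\to\sqrt{1-\lambda^2}$.

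The intercepts $E_*$ of such chords fill the section of the hull at $m=0$, except possibly its ends. This proves the second result. {\em For a given alloy curve, the closure of the set of Dirac energies over all gradings is exactly}
\begin{equation}
\{E:\ (0,E)\mbox{ lies in the convex hull of the alloy curve}\}.
\label{hull}
\end{equation}
The same construction shows that the bounds (\ref{vel}) are optimal even when both bulk materials are prescribed. If $(V_R-V_L)/(m_R-m_L)$ lies strictly between $\lambda_-$ and $\lambda_+$, every $\lambda\in[\lambda_-,\lambda_+]$ is the slope near $m=0$ of some curve that joins these materials and obeys Eq.~(\ref{slope}).

We turn to the curvature of the cone. Write $N_-$, $S_-$ and $D_-$ for the integrals of $\rho$, $S$ and $D$ over $(-\infty,z)$, and $N_+$, $S_+$ for those of $\rho$, $S$ over $(z,\infty)$. Then $N_-+N_+=1$ and $S_-+S_+=\dot E$. Define
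\begin{equation}
I(z)=S_--\dot E N_-=S_-N_+-S_+N_- .
\end{equation}
Differentiating Eq.~(\ref{pr}) once and twice along the branch, and using the equation for $\rho'$, we find
\begin{equation}
(\rho\dot\theta)'=\dot E\rho-S,\qquad
(\rho\ddot\theta)'=\ddot E\rho+4D\dot\theta+4(kS-mD)\dot\theta^2 .
\end{equation}
Both $\rho\dot\theta$ and $\rho\ddot\theta$ vanish at infinity. The first equation gives $\dot\theta=-I/\rho$, and the second then yields
\begin{equation}
\ddot E=4\int\left[\frac{DI}{\rho}-(kS-mD)\frac{I^2}{\rho^2}\right]dz .
\label{curv}
\end{equation}

Assume now that ${\cal V}$ is nondecreasing and convex. Then $\epsilon(z)$ is nonincreasing, and $\eta\ge0$ by Eq.~(\ref{eta}). We claim that $\eta$ is nondecreasing. Otherwise $J(z_0)<0$ at some continuity point $z_0$ of $m$. Let $s$ be the slope of a supporting line of ${\cal V}$ at $m(z_0)$, so that $dV\ge s\,dm$ to the right of $z_0$ and $dV\le s\,dm$ to the left. Suppose $\eta(z_0)\le s$ and move to the right. As long as $J<0$, $\eta$ decreases, and Eq.~(\ref{J}) gives $dJ\le0$, including at a jump that ends such an interval. Thus $J$ never rises above $J(z_0)$, although it vanishes for $z>W$. If $\eta(z_0)\ge s$, moving to the left gives the same contradiction. This proves the claim. Consequently $S/\rho=\sqrt{1-\eta^2}$ is nonincreasing and $I\ge0$. In fact $I>0$ everywhere unless $\eta$ is constant.

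The first term of Eq.~(\ref{curv}) is therefore nonnegative. To control the second, we integrate the last two of Eqs.~(\ref{bil}) over half-lines. Monotonicity lets us bound $\epsilon$, $a$ and $c$ by their values at the end point $z$, with the result
\begin{subequations}
\begin{align}
D&\ge2\epsilon S_--2kN_-,\label{ia}\\
D&\ge2kN_+-2\epsilon S_+,\label{ib}\\
S&\ge-2mN_--2\epsilon D_- .\label{ic}
\end{align}
\end{subequations}
Adding (\ref{ia}) and (\ref{ib}) with weights $N_+,N_-$, and again with weights $S_+,S_-$, gives
\begin{equation}
2\epsilon I\le D,\qquad 2kI\le\dot E D .
\label{two}
\end{equation}
Now multiply (\ref{ic}) by $I/N_-$. Using $D_-\ge0$ and the first inequality in (\ref{two}), we obtain
\begin{equation}
-2mI\le S\left(\frac{S_-}{N_-}-\dot E\right)+D\,\frac{D_-}{N_-}.
\end{equation}
We multiply this by $D$ and add $S$ times the second inequality in (\ref{two}). The terms containing $\dot E$ cancel, leaving
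\begin{equation}
2I\,(kS-mD)\le D\,\frac{SS_-+DD_-}{N_-}\le D\rho .
\end{equation}
The last step uses $S(z)S(z')+D(z)D(z')\le\rho(z)\rho(z')$. Substitution in Eq.~(\ref{curv}) gives
\begin{equation}
\ddot E\ge2\int\eta I\,dz\ge0 ,
\label{convex}
\end{equation}
and the integral is positive unless $\eta$ is constant.

Two symmetries of Eq.~(\ref{sys}), each accompanied by $u\leftrightarrow w$, cover the remaining cases. The change $(z,m)\to(-z,-m)$ replaces ${\cal V}(m)$ by ${\cal V}(-m)$ and preserves $E(k)$. The change $(V,E,k)\to(-V,-E,-k)$ exchanges convexity and concavity of both ${\cal V}$ and $E$. We thus have the third result. {\em If ${\cal V}$ is monotone and convex, then $\ddot E>0$ along the entire cone for every grading, unless $V(z)$ is an affine function of $m(z)$. If ${\cal V}$ is monotone and concave, the same holds with $\ddot E<0$.}

The monotonicity of ${\cal V}$ cannot be dropped. For small $\delta>0$, take $(m_L,V_L)=(-3,3\sin2\delta)$ and $(m_R,V_R)=(1,\sin\delta)$, separated by a layer of thickness $3\delta$ with $(m,V)=(0,-1/2)$. These three points lie on a convex curve obeying Eq.~(\ref{slope}). Here $E_D=0$, and $\eta$ rises from $-\sin2\delta$ to $\sin\delta$ across the layer. To leading order $I=-9\delta^2/32$ in the layer, and $I$ decays at rate $6$ on the left and at rate $2$ on the right. Equation (\ref{curv}) gives $\ddot E(0)=-3\delta^3/16+O(\delta^4)$, which is negative.

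It remains to ask whether some other junction could have a linear cone. Here we allow $m(z)$ and $V(z)$ to be arbitrary bounded measurable functions in $[0,W]$, and require of the bulk materials only that $a_R>a_L$. Suppose that $E=E_0+vk$, with $v>0$, is a bound-state energy for all $k$ in an open interval. Then $v=\int S\,dz\le1$. If $v=1$, we have $u=w$, and Eqs.~(\ref{bil}) give $V=E_0$ almost everywhere. For $v<1$, write Eq.~(\ref{sys}) as
\begin{equation}
\begin{pmatrix}u\\ w\end{pmatrix}'=
\left[k\begin{pmatrix}1&-v\\ v&-1\end{pmatrix}+A(z)\right]\begin{pmatrix}u\\ w\end{pmatrix},
\qquad A=-\begin{pmatrix}0&a_0\\ c_0&0\end{pmatrix},
\end{equation}
where $a_0$ and $c_0$ are $a$ and $c$ evaluated at $E_0$. Let $\mu=\pm\sqrt{1-v^2}$, with the sign to be chosen below, and let $t=(1-\mu)/v>0$. The constant matrix has eigenvectors $(1,t)$ and $(1,1/t)$, with eigenvalues $\mu$ and $-\mu$. Setting $(u,w)=g\,(1,t)+f\,(1,1/t)$ and $\kappa=\mu k$, we get
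\begin{equation}
\begin{pmatrix}g\\ f\end{pmatrix}'=M\begin{pmatrix}g\\ f\end{pmatrix},\qquad
M=\begin{pmatrix}\kappa+\gamma&Q\\ P&-\kappa-\gamma\end{pmatrix}.
\label{ZS}
\end{equation}
The real bounded functions $\gamma$, $P$ and $Q$ do not depend on $\kappa$, and $K_j^2=(\kappa+\gamma_j)^2+P_jQ_j$. This is a system of Zakharov--Shabat type, and we exploit analyticity in $\kappa$ as in inverse scattering theory \cite{AKNS}. It has no bound state for large real $|\kappa|$, because
\begin{equation}
(g^2-f^2)'=2(\kappa+\gamma)(g^2+f^2)+2(Q-P)fg
\end{equation}
then has a fixed sign.

Let $T(\kappa)$ be the transfer matrix from $0$ to $W$, which is entire and invertible. The bound-state condition reads
\begin{equation}
(M_R+K_R)\,T\,(M_L+K_L)=0 .
\label{match}
\end{equation}
It holds on an interval, so it survives every analytic continuation in $\kappa$. If $K_L$ had a branch point not shared by $K_R$, a circuit around it would give Eq.~(\ref{match}) with $-K_L$ in place of $K_L$. Subtraction would yield $M_R+K_R\equiv0$, which is impossible. The same is true with $L$ and $R$ exchanged, so the two roots have the same branch points. If there are any, then $K_L\equiv K_R$. We could then continue to large real $\kappa$ with both roots positive and obtain a bound state there. Hence there are no branch points, which means that $P_jQ_j=0$ and $K_j=\pm(\kappa+\gamma_j)$.

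Equal signs would again produce a bound state at large $|\kappa|$. We may therefore choose the sign of $\mu$ so that
\begin{equation}
K_L=\kappa+\gamma_L,\qquad K_R=-\kappa-\gamma_R ,
\end{equation}
and in particular $\gamma_L>\gamma_R$. If $Q_j=0$, then $(1,1/t)$ is an eigenvector of $A_j$ and $\gamma_j=a_{0j}/t$. Since $a_R>a_L$, this cannot happen on both sides. Thus $P_L=0$ or $P_R=0$. We treat $P_R=0$; for $P_L=0$ one exchanges the two ends of the layer and the two half-planes of $\kappa$.

With $P_R=0$ the bound state has $f(W)=0$. Putting $(g,f)=e^{\kappa(z-W)}(G,F)$, we have
\begin{equation}
G'=\gamma G+QF,\qquad F'=PG-(2\kappa+\gamma)F,\qquad (G,F)|_{z=W}=(1,0).
\label{GF}
\end{equation}
For $0\le z\le W$ these equations define entire functions of $\kappa$, of exponential type, with no common zero. Gronwall's inequality, applied from $z=W$ to the left, shows that they are bounded for ${\rm Re}\,\kappa\le0$. As $\kappa\to-\infty$ we have $F=O(1/|\kappa|)$, and hence $G(0)\to\exp(-\int_0^W\gamma\,dz)\ne0$. Matching to the solution $e^{K_Lz}$ on the left requires
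\begin{equation}
2(\kappa+\gamma_L)F(0)=P_L\,G(0),
\label{left}
\end{equation}
and by analyticity this holds for all $\kappa$. So $G(0)$ can vanish only at $\kappa=-\gamma_L$, and Hadamard's theorem gives $G(0)=C(\kappa+\gamma_L)^ne^{\nu\kappa}$. The finite nonzero limit forces $n=\nu=0$. Equation (\ref{left}) now implies $P_L=0$ and $F(0)=0$.

Integrating Eq.~(\ref{GF}) to the right from the data $(C,0)$ shows that $G$ and $F$ are also bounded for ${\rm Re}\,\kappa\ge0$. By Liouville's theorem they do not depend on $\kappa$. Then $F\equiv0$ and $G\ne0$, so $P=0$ almost everywhere. This says that $(1,t)$ is an eigenvector of $A(z)$, that is, $c_0=t^2a_0$. Equivalently,
\begin{equation}
V(z)=E_0+\lambda m(z),\qquad \lambda=\frac{t^2-1}{t^2+1},\qquad v=\sqrt{1-\lambda^2}.
\label{rigid}
\end{equation}
This is the fourth result, the converse of Eq.~(\ref{lin}). {\em In a junction of finite thickness with $a_R>a_L$, a bound-state branch of positive slope is linear on an interval of momenta, however short, only if $V(z)$ is an affine function of $m(z)$ almost everywhere.} In particular, the dispersion of Refs.~\cite{KD,DA} characterizes the proportional junctions among all those obeying Eq.~(\ref{slope}).

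When $\lambda_-=\lambda_+$, Eqs.~(\ref{vel}) and (\ref{hull}) reduce to the result of Refs.~\cite{KD,DA} and to its graded version \cite{Tch}. As an illustration of the general case, consider parabolic bowing, ${\cal V}=V_0+\lambda_0m+b(m-m_L)(m-m_R)$, subject to Eq.~(\ref{slope}). The velocity bounds hold with $\lambda_\pm=\lambda_0\pm|b|(m_R-m_L)$. Grading alone can move the Dirac point between the abrupt value $V_0$ and $V_0+bm_Lm_R$, and no further. If $0<|b|(m_R-m_L)\le|\lambda_0|$, every junction that is not abrupt has a strictly curved cone, and the curvature has the sign of $b$.

Two extensions are immediate. First, $W$ enters none of the bounds. Equations (\ref{vel}) and (\ref{hull}) and the non-strict sign of $\ddot E$ therefore pass to gradings with infinite tails, such as the hyperbolic tangent. Indeed, the truncated profiles converge uniformly, so an isolated simple level converges together with its $k$ derivatives \cite{Kato}. Second, a magnetic field $B$ normal to the junction only restricts $k$ to the values $\pm k_n$, with $k_n=v_\perp\sqrt{2ne\hbar B}$ (compare Ref.~\cite{Diaz2}). The Landau levels of the cone are $E(\pm k_n)$. Equation (\ref{vel}) bounds their spacings, and for a monotone convex or concave alloy curve Eq.~(\ref{convex}) fixes the sign of the electron--hole asymmetry $E(k_n)+E(-k_n)-2E_D$. We have not considered far-band corrections, position-dependent interband velocities, or the massive subbands of thick junctions. In conclusion, within the two-band model the alloy curve alone sets sharp limits on the position and slope of the interface cone, and any departure from proportional profiles in a finite layer bends it.

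\end{document}
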